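\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\CL}{CL}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title[SELECTIONS WITHOUT WEAK ORDERABILITY]{A MOORE SPACE WITH A CONTINUOUS SELECTION THAT IS NOT WEAKLY ORDERABLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a zero-dimensional Moore space that is not weakly orderable although its whole Vietoris hyperspace has a continuous selection. We also construct, for each prime $p$, a space with a continuous selection for the sets with fewer than $p$ points and none for the sets with exactly $p$ points. In particular, a space with a continuous weak selection need not have a continuous selection for triples.
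\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to answer, in ZFC, two questions about continuous selections on Vietoris hyperspaces. The first is whether a space in which one can continuously choose a point from every nonempty closed set must be weakly orderable. The second is whether a continuous choice from pairs yields a continuous choice from triples. Both answers are negative. Our examples are zero-dimensional metacompact Moore spaces of cardinality $\omega_1$, built from almost disjoint families in the manner of Isbell--Mr\'owka spaces.

All spaces are Hausdorff. The notions involved go back to E.~Michael's paper of 1951 \cite{michael}.

\begin{definition}
For a space $X$, $\CL(X)$ is the set of nonempty closed subsets of $X$ with the Vietoris topology. This topology is generated by the sets $\{F: F\subseteq O\}$ and $\{F: F\cap O\neq\emptyset\}$, where $O\subseteq X$ is open. We write $\mathcal F_n(X)$ for the subspace of sets with at most $n$ points and $[X]^n$ for the subspace of sets with exactly $n$ points.

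A selection for $\mathcal D\subseteq\CL(X)$ is a map $f:\mathcal D\to X$ such that $f(F)\in F$ for every $F\in\mathcal D$. A selection for $\mathcal F_2(X)$ is called a weak selection.

The space $X$ is weakly orderable if it has a linear order $\prec$ such that the rays $\{y:y\prec x\}$ and $\{y:x\prec y\}$ are open for every $x\in X$.
\end{definition}

In a weakly orderable space, taking the minimum is a continuous selection for the finite sets. Michael proved that a connected space with a continuous weak selection is weakly orderable. In 1981, J.~van Mill and E.~Wattel proved the same for compact spaces and asked whether it holds in general \cite{vmw}. The answer is also positive for countable spaces \cite{ggnst} and for second countable spaces \cite{gutev2007}.

In 2009, M.~Hru\v s\'ak and I.~Mart\'inez-Ruiz gave a negative answer \cite{hmr}. Their example is the Isbell--Mr\'owka space of an uncountable almost disjoint family on $\omega$. By a theorem of M.~Hru\v s\'ak, P.~Szeptycki and A.~Tomita \cite{hst}, no such space has a continuous selection for all of its closed sets. So the following form of the question remained. It is recorded as open in V.~Gutev's survey of June 2026 \cite{gutev2026}; see \cite{gn2007} for background.

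\begin{prob}\label{p1}
Is there a space $X$ that has a continuous selection for $\CL(X)$ but is not weakly orderable?
\end{prob}

The second question was raised by V.~Gutev and T.~Nogura in 2004 \cite{gn2004}.

\begin{prob}\label{p2}
Is there a space $X$ that has a continuous weak selection but no continuous selection for $\mathcal F_n(X)$, for some $n>2$?
\end{prob}

The partial results known to us all extend selections to larger sets. A separable space with a continuous weak selection has a continuous selection for its finite sets \cite{hmr}. For arbitrary spaces, Gutev and J.~Cruz Chapital proved the following two theorems.

\begin{theorem}[\cite{gutev2010}]\label{gutev}
If $\mathcal F_n(X)$ and $[X]^{n+1}$ have continuous selections, then so does $\mathcal F_{n+1}(X)$.
\end{theorem}

\begin{theorem}[\cite{cruz}]\label{cruz}
If $\mathcal F_n(X)$ has a continuous selection, $n\le m\le 2n$ and $m$ is not prime, then $[X]^m$ has a continuous selection.
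\end{theorem}

We solve Problem~\ref{p1} in Theorem~\ref{first} and Problem~\ref{p2} in Theorem~\ref{second}. The latter shows that every prime is a true exception in Theorem~\ref{cruz}. The two theorems above are used only in Corollary~\ref{primes}.

Lemma~\ref{centered} resembles an idea of V.~O.~Rodrigues and A.~H.~Tomita \cite{rt}. They build almost disjoint families of size $\omega_1$ in which the traces of the late members on a sequence of finite blocks are centered. A single block is then close to any finitely many of these members at once, and this makes the blocks accumulate in the hyperspace. In our spaces a similar phenomenon is an obstruction. An order, or a selection, prescribes its own behavior near each member of the family, and a block that is close to several members receives incompatible prescriptions. In \cite{rt} the traces are made centered by forcing. Here they are centered on a stationary set, by the Pressing Down Lemma.

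Several ingredients are borrowed. Our base space is R.~Heath's V-space \cite{heath}, formed over A.~H.~Stone's space of ladders \cite{stone} instead of the real line. Tournaments with many cycles were already used against weak orderability in \cite{hmr}. The choice function of Section~\ref{sprime} is the one familiar from the axiom of choice for finite sets \cite{mostowski}. The main new step is Lemma~\ref{pivot}, which allows us to glue local selections into a selection for all closed sets.

For stationary sets and the Pressing Down Lemma we refer to \cite{kunen}.

\section{An almost disjoint family with centered traces}

Let $E$ be the set of nonzero countable limit ordinals. For each $\alpha\in E$, fix a strictly increasing cofinal sequence $\eta_\alpha:\omega\to\alpha$. For distinct $\alpha,\beta\in E$, let $\Delta(\alpha,\beta)$ be the least $n$ such that $\eta_\alpha(n)\neq\eta_\beta(n)$.

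\begin{definition}
Let $V=[E]^1\cup[E]^2$. For $\alpha\in E$ and $k\in\omega$, let
\begin{align*}
V_\alpha&=\{v\in V:\alpha\in v\},\\
W_\alpha&=\{v\in V:\min v>\alpha\},\\
U_k(\alpha)&=\{v\in V_\alpha:\eta_\xi\rest k=\eta_\alpha\rest k\text{ for all }\xi\in v\}.
\end{align*}
We topologize $V$ by making every pair isolated and taking $\{U_k(\alpha):k\in\omega\}$ as a local base at $\{\alpha\}$.
\end{definition}

The family $\{V_\alpha:\alpha\in E\}$ is almost disjoint, since two of its members have exactly one point in common. Notice that $V_\alpha=U_0(\alpha)$ and $V_\alpha\cap W_\alpha=\emptyset$.

\begin{lem}\label{basic}
Let $\alpha\in E$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\neq\alpha$ and $k>\Delta(\alpha,\beta)$, then $U_k(\beta)\cap V_\alpha=\emptyset$.
\item Each $U_k(\alpha)$ is clopen, and so is $\{v\}$ for each pair $v$.
\item $W_\alpha$ is open.
\end{enumerate}
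\end{lem}

\begin{proof}
Item (i) is immediate from the definition, and (ii) follows from it. For (iii), let $\beta>\alpha$ and choose $n$ with $\eta_\beta(n)>\alpha$. If $\xi\in v\in U_{n+1}(\beta)$, then $\xi>\eta_\xi(n)=\eta_\beta(n)>\alpha$. So $U_{n+1}(\beta)\subseteq W_\alpha$.
\end{proof}

The next lemma is reminiscent of the centered traces of \cite{rt}. It says that, however we assign neighborhoods to the points $\{\alpha\}$, there is a stationary set $S$ such that every finite $K\subseteq S$ has a common block, namely $[K]^2$: for each $\alpha\in K$, the part of this block that lies in $V_\alpha$ lies in the neighborhood assigned to $\{\alpha\}$.

\begin{lem}\label{centered}
Let $k,c:E\to\omega$ be functions. There is a stationary $S\subseteq E$ such that $c$ is constant on $S$ and
\[
\{\alpha,\beta\}\in U_{k(\alpha)}(\alpha)\cap U_{k(\beta)}(\beta)\quad\text{for all distinct }\alpha,\beta\in S.
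\]
\end{lem}

\begin{proof}
Take a stationary set on which both $c$ and $k$ are constant, and let $n$ be the value of $k$. Each map $\alpha\mapsto\eta_\alpha(j)$ is regressive. So $n$ applications of the Pressing Down Lemma give a stationary subset $S$ on which $\eta_\alpha\rest n$ is constant.
\end{proof}

\section{A criterion for the existence of continuous selections}

Our examples are obtained by splitting each $V_\alpha$ into finitely many sheets, each with its own limit point.

\begin{definition}\label{over}
Let $L$ be a nonempty finite set. An $L$-space over $V$ is a set $X$ together with a surjection $\pi:X\to V$ and functions $\ell_\alpha:X_\alpha\to L$ for $\alpha\in E$, where $X_\alpha=\pi^{-1}[V_\alpha]$. Writing $X(v)=\{x\in X:\pi(x)=v\}$, we require that:
\begin{enumerate}[label=(\arabic*)]
\item $\ell_\alpha$ is injective on $X(v)$ for every $v\in V_\alpha$, and
\item $\ell_\alpha$ maps $X(\{\alpha\})$ onto $L$.
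\end{enumerate}
For $i\in L$, let $x_{\alpha,i}$ be the point of $X(\{\alpha\})$ that $\ell_\alpha$ sends to $i$. The points lying over pairs are isolated, and a local base at $x_{\alpha,i}$ consists of the sets
\[
N_k(\alpha,i)=\{x\in X_\alpha:\pi(x)\in U_k(\alpha)\text{ and }\ell_\alpha(x)=i\},\qquad k\in\omega.
\]
\end{definition}

\begin{lem}\label{moore}
Every $L$-space $X$ over $V$ is a zero-dimensional metacompact Moore space of cardinality $\omega_1$. Moreover, $F\mapsto\pi[F]$ is a continuous map from $\CL(X)$ into $\CL(V)$.
\end{lem}

\begin{proof}
The fibers of $\pi$ are finite, so $|X|=\omega_1$. By Lemma~\ref{basic}(i), the sets $N_k(\alpha,i)$ and the singletons of points over pairs are clopen. Also $\bigcap_kN_k(\alpha,i)=\{x_{\alpha,i}\}$. Hence $X$ is Hausdorff and zero-dimensional.

Let $\mathcal G_k$ consist of all the sets $N_k(\alpha,i)$ and all the singletons of points over pairs. The star of $x_{\alpha,i}$ in $\mathcal G_k$ is $N_k(\alpha,i)$. The star of a point $x$ over $\{\alpha,\beta\}$ is $\{x\}$ as soon as $k>\Delta(\alpha,\beta)$. So $(\mathcal G_k:k\in\omega)$ is a development. If we choose one basic neighborhood for each point, then every point lies in at most three of the chosen sets. So $X$ is metacompact.

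The map $\pi$ is continuous, since $\pi^{-1}[U_k(\alpha)]=\bigcup_{i\in L}N_k(\alpha,i)$. If $F$ is closed and $\{\alpha\}\notin\pi[F]$, then, $L$ being finite, $F$ misses this union for some $k$. So $\pi[F]$ is closed. Finally, $\pi[F]$ meets (is contained in) an open set $O$ if and only if $F$ meets (is contained in) $\pi^{-1}[O]$.
\end{proof}

The criterion is the following proposition.

\begin{prop}\label{criterion}
Let $X$ be an $L$-space over $V$, let $\mathcal D\subseteq\CL(X)$, and let $\varphi$ be a choice function for the nonempty subsets of $L$. Suppose that:
\begin{itemize}
\item[$(*)$] whenever $F\in\mathcal D$, $\alpha\neq\beta$ and $B=F\cap X(\{\alpha,\beta\})$ is nonempty, there is $x\in B$ such that $\ell_\alpha(x)=\varphi(\ell_\alpha[B])$ and $\ell_\beta(x)=\varphi(\ell_\beta[B])$.
\end{itemize}
Then $\mathcal D$ has a continuous selection.
\end{prop}

It is easy to select continuously inside a single $X_\alpha$. The difficulty is to decide, for a given closed set, which $\alpha$ to use. This concerns only $V$, and we settle it in two lemmas.

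For $H\in\CL(V)$, define
\[
m(H)=\min\bigcup H,\qquad h(H)=H\cap V_{m(H)},\qquad t(H)=H\setminus V_{m(H)}.
\]
We call $h(H)$ the head of $H$ and $t(H)$ its tail. The tail is a closed, possibly empty, subset of $W_{m(H)}$.

\begin{lem}\label{heads}
Let $K\in\CL(V)$ and $\alpha\in E$.
\begin{enumerate}[label=(\alph*)]
\item If $K\subseteq V_\alpha\cup W_\alpha$ and $K\cap V_\alpha\neq\emptyset$, then $h(K)\subseteq V_\alpha$.
\item If $h(K)\subseteq V_\alpha$, then $h(G)\subseteq V_\alpha$ for all $G$ in some neighborhood of $K$.
\item If $h(K)\not\subseteq V_\alpha$, then there are $k\in\omega$ and a neighborhood $\mathcal O$ of $K$ such that $h(G)\not\subseteq V_\nu$ whenever $G\in\mathcal O$, $\nu\in E$ and $\eta_\nu\rest k=\eta_\alpha\rest k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mu=m(K)$.

(a) Since $K$ meets $V_\alpha$, we have $\mu\le\alpha$. So no element of $h(K)$ belongs to $W_\alpha$.

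(b) If $\mu=\alpha$, then $K$ satisfies the hypotheses of (a), and these define an open subset of $\CL(V)$. If $\mu\neq\alpha$, then $h(K)=\{v\}$, where $v=\{\mu,\alpha\}$. The sets $G$ with $v\in G\subseteq\{v\}\cup W_\mu$ form a neighborhood of $K$, and all of them have head $\{v\}$.

(c) Choose $v\in h(K)$ with $\alpha\notin v$, and choose $k$ greater than $\Delta(\alpha,\xi)$ for every $\xi\in v$. The set $O=\{v\}\cup U_k(\mu)$ is open and contained in $V_\mu$. If $\zeta\in u\in O$, then $\eta_\zeta\rest k=\eta_\xi\rest k$ for some $\xi\in v$, and hence $\eta_\zeta\rest k\neq\eta_\alpha\rest k$. Therefore
\[
O\cap V_\nu=\emptyset\quad\text{whenever }\eta_\nu\rest k=\eta_\alpha\rest k.
\]
The set $O'=O\cup\{u\in V:\min u\ge\mu\}$ is open, being the union of $O$, $W_\mu$ and a set of pairs. So
\[
\mathcal O=\{G\in\CL(V):G\subseteq O'\text{ and }G\cap O\neq\emptyset\}
\]
is a neighborhood of $K$. Let $G\in\mathcal O$. Then $m(G)\le\mu$. If $m(G)=\mu$, then $G\cap O\subseteq h(G)$. If $m(G)<\mu$, then $h(G)\subseteq O$. In both cases $h(G)$ meets $O$, and the conclusion follows.
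\end{proof}

\begin{definition}
Let $H\in\CL(V)$. Suppose that $h(H)$ consists of a single pair $\{m(H),\nu\}$, that $t(H)\neq\emptyset$, and that $h(t(H))\subseteq V_\nu$. Then we let $P(H)=\nu$. In every other case we let $P(H)=m(H)$. We call $P(H)$ the pivot of $H$.
\end{definition}

Clearly $H$ meets $V_{P(H)}$. The pivot is not locally constant, but it changes only in a harmless way.

\begin{lem}\label{pivot}
Let $H\in\CL(V)$ and $\alpha=P(H)$. There is a neighborhood of $H$ such that, for every $G$ in it, either $P(G)=\alpha$, or $P(G)=\beta\neq\alpha$ and
\[
G\cap V_\alpha=G\cap V_\beta=\{\{\alpha,\beta\}\}.
\]
\end{lem}

\begin{proof}
Let $\mu=m(H)$. We only consider sets $G\subseteq V_\mu\cup W_\mu$ that meet $V_\mu$. If $t(H)=\emptyset$, we also require that $G\subseteq V_\mu$. If $t(H)\neq\emptyset$, we require that $G\cap W_\mu$ be nonempty and belong to a neighborhood of $t(H)$, which is chosen below. Since $V_\mu$ and $W_\mu$ are disjoint open sets, these requirements define a neighborhood of $H$. There are two cases.

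\medskip
\textbf{Case 1:} $\{\mu\}\notin H$. Then $h(H)$ is a set of pairs, so it is open. Require further that $G\cap V_\mu\subseteq h(H)$, and that $G$ contain two fixed elements of $h(H)$, or its only element if it has just one. Then $m(G)=\mu$ and $t(G)=G\cap W_\mu$.

If $|h(H)|\ge2$ or $t(H)=\emptyset$, then $P(G)=\mu=P(H)$. Otherwise $h(G)=h(H)=\{\{\mu,\nu\}\}$ for some $\nu$. By parts (b) and (c) of Lemma~\ref{heads}, we may choose the neighborhood of $t(H)$ so that
\[
h(t(G))\subseteq V_\nu\iff h(t(H))\subseteq V_\nu.
\]
Again $P(G)=P(H)$.

\medskip
\textbf{Case 2:} $\{\mu\}\in H$. Then $\alpha=\mu$. If $t(H)=\emptyset$, let $k=0$. If $t(H)\neq\emptyset$, then $h(t(H))$ is disjoint from $V_\mu$, and we take $k$ and the neighborhood of $t(H)$ from Lemma~\ref{heads}(c), applied to $t(H)$ and $\mu$. Require further that $G$ meet $U_k(\mu)$. We have $m(G)\le\mu$.

\textbf{Case 2a:} $m(G)=\mu$. Then $h(G)=G\cap V_\mu$ and $t(G)=G\cap W_\mu$. We claim that $P(G)=\mu$. If not, then $h(G)=\{\{\mu,\nu\}\}$, $t(G)\neq\emptyset$ and $h(t(G))\subseteq V_\nu$ for some $\nu\neq\mu$. Since $G$ meets $U_k(\mu)$, we get $\eta_\nu\rest k=\eta_\mu\rest k$. This contradicts the choice of $k$ and of the neighborhood of $t(H)$.

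\textbf{Case 2b:} $m(G)=\xi<\mu$. An element of $G$ that contains $\xi$ is not in $W_\mu$, so it is in $V_\mu$. Thus $h(G)=\{\{\xi,\mu\}\}$ and $P(G)\in\{\xi,\mu\}$. If $G\cap V_\mu$ has another element, then $t(G)$ meets $V_\mu$. In that case $h(t(G))\subseteq V_\mu$ by Lemma~\ref{heads}(a), and $P(G)=\mu$. If it has no other element, then $G\cap V_\mu=G\cap V_\xi=\{\{\xi,\mu\}\}$, and either value of $P(G)$ satisfies the conclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Fix $\alpha\in E$. Well order $V_\alpha$ by arranging the pairs $\{\alpha,\beta\}$ according to the lexicographic order of $(\Delta(\alpha,\beta),\beta)$ and placing $\{\alpha\}$ last. By condition (1) of Definition~\ref{over}, $\pi$ is injective on each $N_0(\alpha,i)$, so this also well orders $N_0(\alpha,i)$.

For $F\in\CL(X)$ meeting $X_\alpha$, let $i=\varphi(\ell_\alpha[F\cap X_\alpha])$, and let $f_\alpha(F)$ be the least element of $F\cap N_0(\alpha,i)$.

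\medskip
\textbf{Claim:} $f_\alpha$ is continuous on the open set $\{F:F\cap X_\alpha\neq\emptyset\}$.

The finitely many sets $N_0(\alpha,j)$ are clopen, so $i$ is a locally constant function of $F$. Fix $F$, let $x=f_\alpha(F)$, and consider only sets $G$ with the same value of $i$.

Suppose that $x$ lies over a pair $\{\alpha,\beta\}$. The set $D$ of predecessors of $x$ in $N_0(\alpha,i)$ misses $N_k(\alpha,i)$ for $k>\Delta(\alpha,\beta)$, so it is closed. The conditions $x\in G$ and $G\cap D=\emptyset$ are open, hold for $F$, and imply $f_\alpha(G)=x$.

Suppose that $x=x_{\alpha,i}$. Then $F\cap N_0(\alpha,i)=\{x\}$. Given $k$, the set $F$ misses the closed set $N_0(\alpha,i)\setminus N_k(\alpha,i)$, and every $G$ that misses it has $f_\alpha(G)\in N_k(\alpha,i)$. This proves the claim.

\medskip
For $F\in\mathcal D$, define $f(F)=f_\alpha(F)$, where $\alpha=P(\pi[F])$. This makes sense because $\pi[F]$ meets $V_\alpha$, and $f(F)\in F$.

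Fix $F\in\mathcal D$ and $\alpha=P(\pi[F])$. Let $G\in\mathcal D$ be close enough to $F$ that $\pi[G]$ lies in the neighborhood of $\pi[F]$ given by Lemma~\ref{pivot}; here we use Lemma~\ref{moore}. Let $\beta=P(\pi[G])$. If $\beta\neq\alpha$, then
\[
G\cap X_\alpha=G\cap X_\beta=G\cap X(\{\alpha,\beta\}),
\]
and $(*)$ gives $f_\alpha(G)=f_\beta(G)$. So $f(G)=f_\alpha(G)$ in every case. Thus $f$ agrees with $f_\alpha$ near $F$, and it is continuous at $F$ by the claim.
\end{proof}

\section{The First Example}

We need a tournament on $E$ with a directed triangle inside every stationary set. Tournaments on $\omega_1$ with no uncountable transitive subset are known to exist in ZFC; see \cite{soukup}. For the weaker property there is a short direct argument, based on Condorcet's paradox and on Sierpi\'nski's comparison of a well order with the order of the reals.

Fix an injection $r:E\to\mathbb R$, and consider three linear orders on $E$:
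\begin{itemize}
\item the usual order of the ordinals,
\item the lexicographic order of the sequences $\eta_\alpha$, and
\item the order of the real numbers $r(\alpha)$.
\end{itemize}
Write $\alpha\to\beta$ if $\alpha$ precedes $\beta$ in at least two of them. For distinct $\alpha$ and $\beta$, exactly one of $\alpha\to\beta$ and $\beta\to\alpha$ holds.

\begin{lem}\label{triangle}
Every stationary $S\subseteq E$ contains $\alpha_0,\alpha_1,\alpha_2$ such that $\alpha_0\to\alpha_1\to\alpha_2\to\alpha_0$.
\end{lem}

\begin{proof}
For $s\in\omega_1^{<\omega}$, let $S_s=\{\alpha\in S:s\subseteq\eta_\alpha\}$. Let $T$ be the set of all $s$ such that $S_s$ is stationary. It contains the empty sequence and is closed under initial segments.

We claim that $T$ is uncountable. Otherwise, some $\delta<\omega_1$ is greater than every entry of every member of $T$. Each $\alpha\in S$ above $\delta$ then has an $n_\alpha$ such that $\eta_\alpha\rest n_\alpha\notin T$. By pressing down, $\eta_\alpha\rest n_\alpha$ takes a constant value $s$ on a stationary set. But then $s\in T$, a contradiction.

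So there is $s\in T$ such that $s^\frown\xi\in T$ for uncountably many $\xi$. For each such $\xi$, the uncountable set $r[S_{s^\frown\xi}]$ has at least three condensation points. Hence there are disjoint open intervals $I_0<I_1<I_2$ with rational endpoints, each of which contains uncountably many points of this set. There are only countably many such triples of intervals, so one triple works for three ordinals $\xi_0<\xi_1<\xi_2$.

Now choose successively $\alpha_0<\alpha_1<\alpha_2$ with
\[
\begin{array}{ll}
\alpha_0\in S_{s^\frown\xi_2},&r(\alpha_0)\in I_1,\\
\alpha_1\in S_{s^\frown\xi_0},&r(\alpha_1)\in I_2,\\
\alpha_2\in S_{s^\frown\xi_1},&r(\alpha_2)\in I_0.
\end{array}
\]
The three orders arrange these points as $(\alpha_0,\alpha_1,\alpha_2)$, $(\alpha_1,\alpha_2,\alpha_0)$ and $(\alpha_2,\alpha_0,\alpha_1)$, respectively. So each of the three required arrows is supported by two of the orders.
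\end{proof}

\begin{theorem}\label{first}
There is a zero-dimensional metacompact Moore space $X$ of cardinality $\omega_1$ that has a continuous selection for $\CL(X)$ but is not weakly orderable.
\end{theorem}

\begin{proof}
Let $L=\{0,1\}$. Define an $L$-space $X$ over $V$ as follows. Over $\{\alpha\}$ there are the two points $x_{\alpha,0}$ and $x_{\alpha,1}$. Whenever $\alpha\to\beta$, there is a single point $e_{\alpha\beta}$ over $\{\alpha,\beta\}$, and
\[
\ell_\alpha(e_{\alpha\beta})=0,\qquad\ell_\beta(e_{\alpha\beta})=1.
\]
Lemma~\ref{moore} gives the stated topological properties. The fibers over pairs are singletons, so $(*)$ holds for $\mathcal D=\CL(X)$ and any $\varphi$. By Proposition~\ref{criterion}, $\CL(X)$ has a continuous selection.

Suppose that $\prec$ is a linear order on $X$ whose rays are open. If $x\prec y$, then $x$ and $y$ have neighborhoods $O_x$ and $O_y$ with $O_x\prec O_y$, meaning that every point of $O_x$ precedes every point of $O_y$. Indeed, if some $z$ lies strictly between $x$ and $y$, take the two rays determined by $z$. Otherwise take $\{z:z\prec y\}$ and $\{z:x\prec z\}$.

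So for each $\alpha\in E$ there are $k(\alpha)\in\omega$ and $c(\alpha)\in\{0,1\}$ such that
\[
N_{k(\alpha)}(\alpha,c(\alpha))\prec N_{k(\alpha)}(\alpha,1-c(\alpha)).
\]
Let $S$ be given by Lemma~\ref{centered} for $k$ and $c$. Reversing $\prec$ if necessary, we may assume that $c$ is $0$ on $S$. By Lemma~\ref{triangle}, there are $\alpha,\beta,\gamma\in S$ with $\alpha\to\beta\to\gamma\to\alpha$.

By the choice of $S$, we have $e_{\alpha\beta}\in N_{k(\alpha)}(\alpha,0)$ and $e_{\gamma\alpha}\in N_{k(\alpha)}(\alpha,1)$. Hence $e_{\alpha\beta}\prec e_{\gamma\alpha}$. The same argument at $\gamma$ and at $\beta$ gives
\[
e_{\alpha\beta}\prec e_{\gamma\alpha}\prec e_{\beta\gamma}\prec e_{\alpha\beta},
\]
which is impossible.
\end{proof}

\section{An example for each prime}\label{sprime}

The second example differs from the first in two ways. It needs no tournament, and all of its fibers have $p$ points. The sheets are shifted by one when we pass from one end of a pair to the other.

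\begin{theorem}\label{second}
For every prime $p$, there is a zero-dimensional metacompact Moore space $X$ of cardinality $\omega_1$ that has a continuous selection for $\mathcal F_{p-1}(X)$ but no continuous selection for $[X]^p$.
\end{theorem}

\begin{proof}
Let $L=\mathbb Z_p$ and $X=V\times\mathbb Z_p$, and let $\pi$ be the projection. For $\alpha\in v$, define
\[
\ell_\alpha(v,i)=\begin{cases}i&\text{if }\alpha=\min v,\\ i+1&\text{otherwise.}\end{cases}
\]
This is an $L$-space over $V$, and Lemma~\ref{moore} applies. If $\alpha<\beta$, then $\ell_\beta=\ell_\alpha+1$ on $X(\{\alpha,\beta\})$.

Since $p$ is prime, $\mathbb Z_p$ acts freely by translation on its nonempty proper subsets. Choose one set from each orbit and one element from that set, and translate these choices along the orbit. Let also $\varphi(\mathbb Z_p)=0$. We obtain a choice function $\varphi$ such that
\[
\varphi(A+1)=\varphi(A)+1\quad\text{for every nonempty }A\subsetneq\mathbb Z_p.
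\]

We verify $(*)$ for $\mathcal D=\mathcal F_{p-1}(X)$. Let $F\in\mathcal D$ and $\alpha<\beta$, and suppose that $B=F\cap X(\{\alpha,\beta\})$ is nonempty. Then $A=\ell_\alpha[B]$ is a proper subset of $\mathbb Z_p$, and $\ell_\beta[B]=A+1$. The point $x\in B$ with $\ell_\alpha(x)=\varphi(A)$ satisfies $\ell_\beta(x)=\varphi(A)+1=\varphi(A+1)$. By Proposition~\ref{criterion}, $\mathcal F_{p-1}(X)$ has a continuous selection.

Now suppose that $g$ is a continuous selection for $[X]^p$. Every fiber $X(v)$ is in its domain. For $\alpha\in E$, define $c(\alpha)\in\mathbb Z_p$ by $g(X(\{\alpha\}))=x_{\alpha,c(\alpha)}$. By continuity, there is $k(\alpha)\in\omega$ such that $g(F)\in N_0(\alpha,c(\alpha))$ whenever $F$ consists of one point from each of the $p$ sets $N_{k(\alpha)}(\alpha,i)$. In particular,
\[
\ell_\alpha(g(X(v)))=c(\alpha)\quad\text{for every }v\in U_{k(\alpha)}(\alpha).
\]
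Let $S$ be given by Lemma~\ref{centered} for $k$ and $c$. Take $\alpha<\beta$ in $S$ and let $x=g(X(\{\alpha,\beta\}))$. Then $\ell_\alpha(x)=c(\alpha)=c(\beta)=\ell_\beta(x)$. This contradicts $\ell_\beta(x)=\ell_\alpha(x)+1$.
\end{proof}

The case $p=3$ answers Problem~\ref{p2}.

\begin{cor}
There is a Tychonoff space $X$ with a continuous weak selection and no continuous selection for $\mathcal F_3(X)$.
\end{cor}

Together with the known positive results, the theorem determines exactly which steps of the hierarchy can fail.

\begin{cor}\label{primes}
For $n\ge1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every space $X$ with a continuous selection for $\mathcal F_n(X)$ has one for $\mathcal F_{n+1}(X)$;
\item $n+1$ is not prime.
\end{enumerate}
\end{cor}

\begin{proof}
If $n+1$ is prime, then (i) fails by Theorem~\ref{second}. If it is not, apply Theorem~\ref{cruz} with $m=n+1$, and then Theorem~\ref{gutev}.
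\end{proof}

\section{Conclusions}

We have answered Problems~\ref{p1} and \ref{p2} with ZFC examples. Their cardinality is the least possible, because a countable space with a continuous weak selection is weakly orderable \cite{ggnst}. For Problem~\ref{p2}, no separable example exists \cite{hmr}. Our solution of Problem~\ref{p1} is not separable either, as it has uncountably many isolated points, and we do not know whether this is necessary.

\begin{prob}
Is every separable space $X$ with a continuous selection for $\CL(X)$ weakly orderable?
\end{prob}

The space of Theorem~\ref{first} is not normal. By Lemma~\ref{centered}, the closed sets $\{x_{\alpha,0}:\alpha\in E\}$ and $\{x_{\alpha,1}:\alpha\in E\}$ have no disjoint neighborhoods. This suggests a further question.

\begin{prob}
Is there a normal space $X$ that has a continuous selection for $\CL(X)$ but is not weakly orderable? Is there a locally compact one?
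\end{prob}

\end{document}
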